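\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Sharp Quantum Limit on Timekeeping in a Gravitational Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum clock has no sharp world line, so its proper time fluctuates.
From the ground state of a harmonic trap, Sinha and Samuel estimated a least
fractional error $(\hbar g/mc^3)^{2/3}$ for a clock of mass $m$ in a
gravitational field $g$. We prove a limit that holds for every state of motion
and every running time $T$, allowing anharmonic and time dependent traps,
cooling and feedback. The least combined error from time dilation and proper
time fluctuations is of the estimated order only for
$T\lesssim(\hbar/mg^2)^{1/3}$. For long runs it is
$0.5305\,(\hbar^2g/m^2c^5T)^{2/5}$, and we exhibit a trap that attains this
constant. The earlier scale survives as an exact threshold. Fluctuations of
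proper time are unavoidable when the mean time dilation shift is below
$0.6186\,(\hbar g/mc^3)^{2/3}$, and can be made arbitrarily small above it.
\end{abstract}

\maketitle

A clock measures the length of its own world line. For most of the history of
timekeeping this hardly mattered, since pendulums and springs had far larger
errors of their own. It matters today. Optical clocks resolve the gravitational
redshift across a millimetre \cite{bothwell}, and time dilation due to residual
motion is a leading entry in the error budget of ion clocks \cite{brewer}.
Cooling removes thermal motion, but it cannot give an atom both a definite
height and a definite speed. The world line remains blurred, and one may ask how
sharply its length can be defined.

Questions of this kind go back to Salecker and Wigner \cite{sw}, who considered
free clocks. Sinha and Samuel \cite{ss} considered a clock trapped in a field
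$g$. They balanced the spread in redshift against time dilation in the ground
state of a harmonic trap and, dropping numerical factors, proposed the universal
limit
\begin{equation}
\frac{\delta\nu}{\nu}\gtrsim\epsilon^{2/3},\qquad
\epsilon=\frac{\hbar g}{mc^3}.
\label{old}
\end{equation}
Its status has remained unsettled. Haustein, Milburn and Zych \cite{hmz} solved
the harmonic trap with the mass defect included. They found the same scale as a
least frequency shift, which they distinguished from an uncertainty.
Mart\'inez-Lahuerta {\it et al.} \cite{ml} treated the Paul trap from first
principles and found no fundamental limitation. Recent work computes the loss of
contrast for squeezed motion \cite{sorci} and the phase variance for general
pulse sequences \cite{bott}. All of these analyses concern quadratic potentials.
Limits involving the Planck length \cite{gp,planck} have a different origin,
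the gravitational field of the clock itself.

Our analysis differs from this work in two ways. We optimize over all traps and
all states of motion, and we follow the time that the clock accumulates during a
run. We will see that the mean time dilation and the fluctuation of proper time
obey an inequality, Eq.~(\ref{trade}), in which the trap does not appear. It
gives the least error within a factor of ten for every running time,
Eq.~(\ref{allT}), and with the exact constant for long runs, Eq.~(\ref{final}).
We then find the exact value of the shift, Eq.~(\ref{Dc}), above which the
fluctuations can be removed.

Consider a clock of mass $m$ with height $z$, vertical momentum $p$ and total
kinetic energy $K$. Its motion is governed by
\begin{equation}
H(t)=K+mgz+W(t).
\label{ham}
\end{equation}
The support $W(t)$ is any operator that commutes with the position of the clock
and does not involve its internal state. It may act on an apparatus as well, so
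that cooling, position measurement and feedback are included. Mixed states are
purified in the apparatus, and $\psi$ denotes the joint initial state. Magnetic
traps are included by forming $K$ from kinetic momenta in the gauge $A_z=0$. We
use only that the horizontal part $K_\perp$ is nonnegative and commutes with $z$.

To order $1/c^2$ the internal Hamiltonian of the clock is multiplied by $1+R$
\cite{zych,pik,ml}. In the Heisenberg picture of (\ref{ham}) the proper time is
therefore
\begin{equation}
\tau(t)=\int_0^t[1+R(t')]\,dt',\qquad R=\frac{gz}{c^2}-\frac{K}{mc^2}.
\end{equation}
Its standard deviation $\Delta\tau$ is observable: to leading order in the clock
frequency $\omega_c$, the Ramsey contrast is $1-\omega_c^2\Delta\tau^2/2$. We
assume that $\|z(t)\psi\|$ and $\|K(t)\psi\|$ are integrable in time, so that
$\tau\psi$ exists, and that the Heisenberg equations may be applied to $\psi$.

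A run of duration $T$ has two errors, a shift and a jitter:
\begin{equation}
D=\frac1T\int_0^T\frac{\langle K\rangle}{mc^2}\,dt,\qquad
J=\sup_{0\le t\le T}\Delta\tau(t).
\end{equation}
The shift $D$ is the fraction by which the clock runs slow, compared with an
ideal clock at rest at its mean height. The supremum in $J$ expresses that a
clock should be readable at any moment of the run. We combine the two in
quadrature,
\begin{equation}
\sigma^2=D^2+(J/T)^2,
\end{equation}
and write $\sigma_{\min}(T)$ for the infimum over all $W$ and $\psi$.

It is convenient to measure length in units of $(\hbar^2/m^2g)^{1/3}$ and the
time $t$ in units of
\begin{equation}
t_0=(\hbar/mg^2)^{1/3}.
\end{equation}
We measure $R$, $D$ and $\sigma$ in units of $\epsilon^{2/3}$, and $J$ in units
of $\epsilon^{2/3}t_0=\hbar/mc^2$. Then $\hbar=m=g=1$ and $R=z-K$, and
(\ref{old}) asserts an error of order one.

Our argument rests on a simple observation. If the upper part of a wave packet
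ages faster than the lower part, the reading of the clock becomes correlated
with its height. Only vertical motion can carry this correlation away, and
motion costs time dilation.

To make this precise, let $x=z-\langle z\rangle$ and
$\tilde\tau=\tau-\langle\tau\rangle$. Let $f(x)$ be a smooth real function,
bounded together with its derivatives. Since $W$ commutes with $z$,
\begin{equation}
\frac{df}{dt}=A\equiv\tfrac12\{f',\,p-\langle p\rangle\},\qquad
\frac{d\tilde\tau}{dt}=x-K+\langle K\rangle .
\end{equation}
The product rule gives
\begin{equation}
\frac{d}{dt}\,{\rm Re}\langle f\psi|\tilde\tau\psi\rangle
={\rm Re}\langle A\psi|\tilde\tau\psi\rangle+C_f ,
\label{identity}
\end{equation}
where $C_f={\rm Re}\langle f\psi|(x-K+\langle K\rangle)\psi\rangle$.

Write the state at time $t$ as a function $\Psi(x)$ with values in the space of
all other degrees of freedom. Its probability and kinetic energy densities are
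\[
n=\|\Psi(x)\|^2,\quad
k=\tfrac12\|\Psi'(x)\|^2+\langle\Psi(x)|K_\perp|\Psi(x)\rangle .
\]
By the Cauchy--Schwarz inequality $n'^2\le8nk$, and this relation survives
averaging over time. Integration by parts gives
\begin{align}
C_f&=\langle xf+\tfrac14f''\rangle-\int fk\,dx
      +\langle f\rangle\langle K\rangle,\label{Cf}\\
\|A\psi\|^2&=\|f'(p-\langle p\rangle)\psi\|^2
      -\langle\tfrac14f''^2+\tfrac12f'f'''\rangle .\label{Anorm}
\end{align}
Now average (\ref{identity}) over a time window of length $h$ inside the run,
denoting the average by a bar. Since $\|\tilde\tau\psi\|\le J$,
\begin{equation}
\left|\overline{C_f}\right|\le
J\left(\overline{\|A\psi\|}+\frac{2}{h}\sup|f|\right).
\label{master}
\end{equation}
The $2$ can be replaced by $1$ if the window starts at $t=0$, where
$\tilde\tau$ vanishes. The support has dropped out of the problem.

Take the window to be the whole run and choose $f=Lu$, with $u=\tanh(x/L)$ and
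$L>0$. Writing $S=1-u^2$, we have
\[
f'=S,\quad f''=-\frac{2Su}{L},\quad f'''=\frac{4Su^2-2S^2}{L^2}.
\]
Hence $|f''|/4\le1/(5L)$, and
\[
-\tfrac14f''^2-\tfrac12f'f'''=\frac{S^3-3S^2u^2}{L^2}\le\frac1{L^2}.
\]
Put $P=\sqrt{2D}$, $Q=\sqrt{P^2+L^{-2}}$ and
$y^2=\overline{\langle f^2\rangle}$. Equation (\ref{Anorm}) gives
$\overline{\|A\psi\|}\le Q$. Since $xf\ge f^2$ and $|f-\langle f\rangle|\le2L$,
Eq.~(\ref{Cf}) gives
\[
\overline{C_f}\ge y^2-2LD-\frac1{5L}.
\]
The uncertainty relation $\langle f'\rangle\le2\|f\psi\|\,\|p\psi\|$ averages to
$1-y^2/L^2\le2yP$, so that $y\ge1/(P+Q)$. Thus (\ref{master}) yields
\begin{equation}
J\left(Q+\frac LT\right)\ge\frac1{(P+Q)^2}-2LD-\frac1{5L}.
\label{withL}
\end{equation}
Now set $L=1/(4D)$. Then $Q\le P(1+4D)$, which implies
$(P+Q)^{-2}\ge(1-4D)/(8D)$. The right side of (\ref{withL}) is at least
$(1-8D-32D^2/5)/(8D)$, and for $D\le1/9$ this is at least $(1-9D)/(8D)$. We
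conclude that every clock obeys
\begin{equation}
\boxed{\;J\ge\frac{1-9D}{4(1+4D)(2D)^{3/2}+2/T}\;}
\label{trade}
\end{equation}
(for $D>1/9$ there is nothing to prove). In a long run with a small shift this
reads, to leading order and in ordinary units,
$JD^{3/2}\ge\hbar^2g/(8\sqrt2\,m^2c^5)$.

To show that this coefficient cannot be improved we specialize to a harmonic
trap. In our examples the horizontal motion is free, in a packet so wide that it
contributes as little as we please to $D$ and $J$. Let the net vertical
potential, gravity included, be $\omega^2(t)z^2/2$. We use the Lewis--Riesenfeld
solution \cite{lr} and design the trap from the desired width, as in
Ref.~\cite{chen}. Given $\Omega>0$ and a positive function $w(\theta)$, define
\[
\rho=\Omega^{-1/2}w^{1/3},\quad dt=\rho^2d\theta,\quad
\omega^2=\rho^{-4}-\ddot\rho/\rho ,
\]
with $\theta=0$ at $t=0$. The Heisenberg equations are solved by
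\[
z=\frac{\rho}{\sqrt2}\,ae^{-i\theta}+{\rm h.c.},\qquad
p=\frac{\beta-i}{\sqrt2\,\rho}\,ae^{-i\theta}+{\rm h.c.},
\]
where $[a,a^\dagger]=1$ and $\beta=w'/(3w)$. In the vacuum $|0\rangle$ of $a$,
\begin{align}
\tilde\tau|0\rangle={}&\frac1{\sqrt{2\Omega^3}}
   \int_0^\theta we^{i\theta'}d\theta'\,|1\rangle\nonumber\\
 &-\frac{\sqrt2}{4}\int_0^\theta(\beta+i)^2e^{2i\theta'}d\theta'\,|2\rangle,
\label{tauho}\\
D={}&\frac\Omega4+\frac1{4T}\int_0^{\theta(T)}(1+\beta^2-w^{2/3})\,d\theta .
\label{Dho}
\end{align}

The static trap is the case $w=1$. It has $D=\Omega/4$ and
\begin{equation}
\Delta\tau^2=\frac2{\Omega^3}\sin^2\frac{\Omega t}2+\frac18\sin^2\Omega t .
\label{static}
\end{equation}
These oscillations are the known revivals of contrast \cite{hmz,sorci}. For
$\Omega t\ll1$ we get $\Delta\tau^2/t^2=1/(2\Omega)+\Omega^2/8$, which is the
sum minimized in Ref.~\cite{ss}. At later times the fluctuations stop
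accumulating, as in Dicke narrowing \cite{dicke}.

The gravitational term in (\ref{static}) overshoots because the clock is started
abruptly. We remove the overshoot by relaxing the trap during the first
oscillation. Take
\begin{equation}
w(\theta)=\frac13+\frac{\theta-\sin\theta}{3\pi}\qquad(0\le\theta\le2\pi),
\end{equation}
and $w=1$ afterwards. Then $w'\ge0$ and
$\int_0^\infty w'e^{i\theta}d\theta=-1/3=-w(0)$. Integrating by parts,
\[
i\int_0^\theta we^{i\theta'}d\theta'
=we^{i\theta}+\int_\theta^\infty w'e^{i\theta'}d\theta' ,
\]
whose modulus is at most $w+(1-w)=1$. Beyond $\theta=2\pi$ we have $\beta=0$ and
$w=1$, so the other integrals in (\ref{tauho}) and (\ref{Dho}) are bounded.
Hence, with a constant $B$ independent of $\Omega$ and $T$,
\begin{equation}
D\le\frac\Omega4+\frac BT,\qquad J\le\frac1{4(\Omega/2)^{3/2}}+B .
\label{achieve}
\end{equation}
This matches (\ref{trade}) to leading order for small $D$ and long runs.

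We can now minimize the total error. By (\ref{achieve}),
$\sigma_{\min}=O(T^{-2/5})$ as $T\to\infty$. So we need only consider
$D=d\,T^{-2/5}$ with $d$ bounded. Equation (\ref{trade}) then gives, uniformly
in $d$,
\[
T^{4/5}\sigma^2\ge d^2+\frac{1-o(1)}{[\,4(2d)^{3/2}+2T^{-2/5}\,]^2}.
\]
The minimum of the right side tends to that of $d^2+1/(128d^3)$, which is
$5d^2/3$ at $d^5=3/256$. The trap (\ref{achieve}) with
$\Omega=12^{1/5}T^{-2/5}$ attains this value. In ordinary units, as
$T/t_0\to\infty$,
\begin{equation}
\boxed{\;\sigma_{\min}\sim\sqrt{\frac53}\left(\frac3{256}\right)^{1/5}
\left(\frac{\hbar^2g}{m^2c^5T}\right)^{2/5}\;}
\label{final}
\end{equation}
where the numerical factor is $0.5305$. This is the optimal limit for long runs.
It is of order $\epsilon^{2/3}(t_0/T)^{2/5}$, so (\ref{old}) can be beaten by an
arbitrarily large factor. No anharmonicity, squeezing or feedback can beat
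(\ref{final}).

A known shift can of course be corrected. If the correction leaves a fixed
fraction $\lambda>0$ of $D$ uncertain, we should replace $D^2$ by $\lambda^2D^2$
in $\sigma^2$. The same minimization then multiplies (\ref{final}) by
$\lambda^{3/5}$. If the correction is perfect, only the jitter matters, and we
must ask how large a shift is needed to remove it. The answer is
\begin{equation}
\boxed{\;D_c=\frac{|a_1|}{3\cdot2^{1/3}}\,\epsilon^{2/3}
=0.6186\left(\frac{\hbar g}{mc^3}\right)^{2/3}\;}
\label{Dc}
\end{equation}
where $a_1=-2.3381$ is the first zero of the Airy function. Returning to our
units, we prove two statements.

(i) For each $D_0>D_c$ and each $T$ there are static traps with $D<D_0$ and $J$
arbitrarily small.

(ii) For each $D_0<D_c$ there is a constant $\gamma(D_0)>0$ such that every
clock with $D\le D_0$ has $J\ge\gamma(D_0)\min(1,T)$, whatever its support,
state and running time.

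For (i), push the clock upward with twice its weight and stop it with a ceiling.
Below the ceiling it gains speed as it rises, at just the rate needed for time
dilation to cancel the change in redshift. This inverts the quantum bouncer,
whose mass defect was studied in Ref.~\cite{tobar}.

Let $\alpha(z)={\rm Ai}(-2^{1/3}z)$. It obeys $\alpha''+2z\alpha=0$ and is
positive below its first zero $z_1=2^{-1/3}|a_1|$. Let $n_A$ be the probability
density proportional to $\alpha^2$ for $z<z_1$ and zero above. It describes the
ground state of a bouncer with energy $z_1$, the distance from the wall being
$z_1-z$. The virial theorem gives $\langle z_1-z\rangle=2z_1/3$, and so in this
state
\begin{equation}
\langle K\rangle=\int z\,n_A\,dz=z_1/3=D_c .
\label{virial}
\end{equation}

We use a ceiling of finite height. Choose $b$ slightly below $z_1$ and put
$\kappa=-\alpha'(b)/\alpha(b)>0$. Let the net potential be $-z$ for $z<b$ and
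$\kappa^2/2$ for $z>b$. The normalized state $\phi$, proportional to $\alpha$
for $z<b$ and equal to $\phi(b)e^{-\kappa\zeta}$ for $\zeta=z-b>0$, satisfies
$H\phi=0$. Consequently $R\phi=0$ for $z<b$ and $R\phi=(z+\kappa^2/2)\phi$ for
$z>b$. Define
\[
\chi=\begin{cases}
-\phi'/(2\kappa), & z<b,\\[3pt]
\left[\dfrac12+\left(\dfrac\kappa2+\dfrac b\kappa\right)\zeta
+\dfrac{\zeta^2}{2\kappa}\right]\phi, & z>b .
\end{cases}
\]
On both sides of $b$ we have $\chi=\phi(b)/2$ and $\chi'=b\phi(b)/\kappa$, so
$\chi$ is in the domain of $H$. Differentiation in each region gives
$H\chi=(R-r)\phi$ with $r=1/(2\kappa)$. It follows that $\langle R\rangle=r$ and
\[
\tilde\tau(t)\phi=\int_0^te^{iHt'}H\chi\,dt'=-i(e^{iHt}-1)\chi .
\]
Thus $J\le2\|\chi\|$ for all $T$. Let $b\to z_1$, so that $\kappa\to\infty$ and
$\phi(b)=O(1/\kappa)$. The region $z>b$ contributes $O(\kappa^{-3})$ to
$\|\chi\|^2$ and $O(1/\kappa)$ to the kinetic energy. Hence $J=O(1/\kappa)$,
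while $D\to D_c$ by (\ref{virial}). This proves (i).

For (ii), suppose there is a sequence of clocks with $D\le D_0$ and
$J_j/\min(1,T_j)\to0$. We show that $D_0\ge D_c$. Cut the $j$th run into equal
windows of length $h_j$, with $h_j\to0$ and $J_j/h_j\to0$. In at least one
window the average kinetic energy $D_j$ is at most $D_0$. Let $n_j$ and $k_j$ be
the averages of $n$ and $k$ over that window, and pass to a subsequence with
$D_j\to D_*\le D_0$.

For fixed $f$, Eq.~(\ref{Anorm}) shows that $\overline{\|A\psi\|}$ is bounded.
The right side of (\ref{master}) therefore tends to zero. Also
$|d\langle f\rangle/dt|\le\|A\psi\|$, so $\langle f\rangle$ varies by only
$O(h_j)$ across the window. The last term of (\ref{Cf}) thus averages to
$D_*\int fn_j\,dx+o(1)$. Renaming $x+D_*$ as $x$, we obtain
\begin{equation}
\int\left[(xf+\tfrac14f'')\,n_j-fk_j\right]dx\to0 .
\label{weak}
\end{equation}

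The choice $f=\tanh x$ shows that $\int|x|n_j\,dx$ is bounded, so no probability
escapes to infinity. The functions $\varphi_j=\sqrt{n_j}$ obey
$\varphi_j'^2/2\le k_j$ and are bounded in the Sobolev space $H^1$. Along a
subsequence they converge to some $\varphi\ge0$, weakly in $H^1$ and locally
uniformly, while $k_j$ converges vaguely to a measure $k$. The limit
$n=\varphi^2$ is a probability density with a finite first moment. By lower
semicontinuity $\varphi'^2/2\le k$ and $\int k\le D_0$. Equation (\ref{weak})
becomes the distributional identity
\begin{equation}
\tfrac14n''+xn=k .
\label{limit}
\end{equation}
Testing it with cutoff functions that tend to one gives
\begin{equation}
\int xn\,dx=\int k\le D_0 .
\label{mean}
\end{equation}

It remains to compare $n$ with $n_A$. For $\delta>0$ put
$\varphi_\delta=\sqrt{n+\delta}$. By (\ref{limit}) and $2k\ge\varphi'^2$,
\[
\varphi_\delta''=\frac{2k-2xn}{\varphi_\delta}
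-\frac{n\varphi'^2}{\varphi_\delta^3}\ge-\frac{2xn}{\varphi_\delta}.
\]
Letting $\delta\to0$ gives $\varphi''+2x\varphi\ge0$. On $x<z_1$ the Wronskian
$\varphi'\alpha-\varphi\alpha'$ has derivative
$(\varphi''+2x\varphi)\alpha\ge0$. It is integrable at $-\infty$, being a sum of
products of square integrable functions, and hence it is nonnegative. So
$\varphi/\alpha$ is nondecreasing on $x<z_1$.

Since $n_A$ vanishes above $z_1$ and both densities are normalized, there is a
point $x_*$ with $n\le n_A$ below it and $n\ge n_A$ above it. Therefore
$\int(x-x_*)(n-n_A)\,dx\ge0$. With (\ref{virial}) and (\ref{mean}) this gives
$D_0\ge D_c$, which proves (ii).

We can now bound the total error for every running time. With
$s=\min(1,T^{-2/5})$,
\begin{equation}
s/12\le\sigma_{\min}(T)\le0.8\,s .
\label{allT}
\end{equation}
The lower bound is immediate if $D\ge s/12$. Otherwise we use $s\le1$ and
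$Ts^{3/2}\le1/s$ in (\ref{trade}) to find
\[
\frac JT\ge\frac{s/4}{(16/3)\,6^{-3/2}+2}>\frac s{12}.
\]
For $T\le1$ the upper bound follows from (i). For $T\ge1$ it follows from
(\ref{static}) with $\Omega=2T^{-2/5}$, which gives $\sigma^2\le5s^2/8$. Thus
the estimate (\ref{old}) holds for all supports when $T\lesssim t_0$, provided
the shift is counted as an error.

Removing the jitter has a further price, which is familiar from Bohr's weighing
of the photon box \cite{bohr,km}. Assume there is no magnetic field, and let
$F=\dot p+1$ be the supporting force. Since $[R,p]=i$,
\[
\frac d{dt}\,{\rm Im}\langle\tilde\tau\psi|p\psi\rangle
=\frac12+{\rm Im}\langle\tilde\tau\psi|(F-\langle F\rangle)\psi\rangle .
\]
Integrating over the run and restoring units,
\begin{equation}
J\left(\overline{\Delta F}+\frac{\Delta p(T)}T\right)\ge\frac{\hbar g}{2c^2}.
\label{force}
\end{equation}
In a long run, vanishing jitter requires unbounded fluctuations of the force. In
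our example these come from the ceiling.

The same commutator gives the sharp form of (\ref{old}) for the instantaneous
rate. In our units $\Delta R\,\Delta p\ge1/2$ and
$\Delta p^2\le2\langle K\rangle$, so every state obeys
\[
\langle K\rangle^2+\Delta R^2\ge\langle K\rangle^2+\frac1{8\langle K\rangle}
\ge3\cdot16^{-2/3}.
\]
The root mean square error of the instantaneous rate is thus at least
$0.687\,\epsilon^{2/3}$. Equality holds for the momentum wave function
$\exp(-p^2/8\langle K\rangle-ip^3/6)$ with $\langle K\rangle=16^{-1/3}$. The
ceiling trap is consistent with this bound: its rate fluctuations are large, but
too rapid to accumulate.

Table I lists the scales for three clocks on the Earth. For a hydrogen atom run
for $10^4$~s, the limit lies three orders of magnitude below (\ref{old}). The
optimal trap then has $\Omega\approx3\ {\rm s}^{-1}$. The recoil frequency of
the hyperfine line is about $3\times10^{-5}\ {\rm s}^{-1}$, so this trap is well
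within the Lamb--Dicke regime assumed in Ref.~\cite{ss}. All the jitters
discussed here lie far below the projection noise of present clocks, and their
interest is one of principle.

\begin{table}[t]
\caption{Scales for $g=9.81\ {\rm m/s^2}$. The last column is
Eq.~(\ref{final}) at $T=10^4$~s.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Clock & $t_0$ (ms) & $\epsilon^{2/3}$ & $D_c$ & $\sigma_{\min}$\\
\hline
Electron & 11 & $1.2\times10^{-19}$ & $7.5\times10^{-20}$ & $2.6\times10^{-22}$\\
Hydrogen & 0.87 & $8.1\times10^{-22}$ & $5.0\times10^{-22}$ & $6.4\times10^{-25}$\\
Aluminium & 0.29 & $9.0\times10^{-23}$ & $5.6\times10^{-23}$ & $4.6\times10^{-26}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

To summarize, gravity and quantum mechanics impose a trade between the shift and
the jitter of a clock. The trade is independent of how the clock is held. It
fixes the least total error in a long run, and it ends at an exact value of the
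shift. This accounts for both the estimate of Ref.~\cite{ss} and the absence of
a stability floor in Ref.~\cite{ml}.

Our results hold to leading order in $1/c^2$ and in $\hbar\omega_c/mc^2$, in a
uniform field. They concern the time shown by the internal state of the clock.
Forces that depend on that state, and readouts that also interrogate the motion,
lie outside their scope. We have not found the exact constant in (\ref{allT})
for $T\lesssim t_0$, or the exact least jitter at shifts between the small $D$
regime and $D_c$. Equation (\ref{master}) holds for every test function and
offers a route to both.

\end{document}
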